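# Two-Loop Renormalization of Disordered and Interacting Electron Systems: Finkelstein's Equations at Arbitrary Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete two-loop renormalization group equations of the unitary Finkelstein σ-model with $N$ flavors. They are exact in the singlet and triplet amplitudes. The frequency renormalization is found in closed form, and the flows of the conductance and the triplet amplitude as explicit parameter integrals. All double poles take the values that renormalizability requires. We find a term missing from the published two-loop specific heat. For spinless electrons with Coulomb interaction, the universal two-loop constant of the conductance comes out as $0.119$, in disagreement with the published $1.64$.

## I. INTRODUCTION

The scaling theory of interacting electrons in a random potential is due to Finkelstein [1] and Castellani *et al.* [2]. Chamon, Ludwig and Nayak [3] rederived its equations for the unitary class in the Schwinger-Keldysh formalism. These equations hold to all orders in the interaction, but only to one loop in the resistance.

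The two-loop equations have been studied in three limits: large triplet amplitude [4], spinless electrons with Coulomb interaction [5,6], and infinitely many valleys [7]. For general amplitudes, Burmistrov [8] computed the frequency renormalization and named the spin susceptibility and the conductivity as the missing pieces. To our knowledge neither has appeared since.

In this paper we compute all three. We use replicas, because two of the three come from the thermodynamic potential. As in earlier two-loop work, we assume multiplicative renormalizability, and we verify the conditions that it imposes at this order.

Sections II–IV set up the model and its Feynman rules. The two-loop terms are derived in section V. Section VI states the flow equations and evaluates them in two limits, and section VII compares them with earlier work. The appendices contain the conductance diagrams, the integrals and the checks.

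## II. THE NON-LINEAR SIGMA MODEL

The field $Q$, with $Q^2=1$, carries Matsubara, replica and flavor indices. Its action is [1,8]

$$S=\int d^dx\Big\{\frac\sigma8{\rm Tr}(\nabla Q)^2-\frac12{\rm Tr}\big(z\Omega+iz\lambda_tH+\tfrac12\sigma h^2\Lambda\big)Q+\frac{\pi Tz}{4}\sum_{r,n,\mu}\gamma_\mu{\rm Tr}(I^r_nT_\mu Q){\rm Tr}(I^r_{-n}T^\dagger_\mu Q)-\frac{z\lambda_t}{4\pi T}\sum_r{\rm tr}H^2\Big\}.\tag1$$

Here $\sigma$ is the conductance per flavor, $\Omega$ is the frequency matrix, and $\Lambda={\rm sgn}\,\Omega$. The matrix $I_n^r$ shifts frequencies in replica $r$. The $T_\mu$ are an orthonormal basis of $N\times N$ matrices, with $\gamma_\mu=\gamma_s$ for the singlet and $\gamma_t$ for the $M=N^2-1$ others. $H$ is a traceless Zeeman field, and $h$ is the infrared regulator of Ref. [5]. The model of Ref. [3] has $N=2$, $\gamma_t=\Gamma_2/z$ and $\gamma_s=(\Gamma_2-2\Gamma_1)/z$.

For a channel $A=s,t$ we define

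$$\lambda_A=1+\gamma_A>0,\qquad L_A=\ln\lambda_A,\qquad f_A=1-\lambda_AL_A/\gamma_A .$$

Symbols without a channel label refer to the triplet. A bar denotes $\bar Y=\sum_A n_AY_A$, with $n_s=1/N$ and $n_t=M/N$. We also set $x_{AA'}=n_An_{A'}-M\delta_{At}\delta_{A't}$.

Let $\mathcal F$ be $2\pi$ times the thermodynamic potential per volume. At tree level

$$\mathcal F=-\frac{Nz}{24}(2\pi T)^2-\frac\chi2{\rm tr}H^2,\qquad \chi=z\lambda_t .$$

The same two coefficients in the full $\mathcal F$, at fixed $h$, define $z'$ and $\chi'$. The full stiffness defines $\sigma'$. We work in $d=2-2\epsilon$ dimensions and choose the unit of frequency so that the bare $z$ equals $\sigma$.

## III. PARAMETRIZATION OF THE SADDLE

We decouple the interaction by a field $\phi$ and use Dyson-Maleev coordinates [9],

$$Q=\begin{pmatrix}1-2w\bar w&2w(1-\bar ww)\\2\bar w&-1+2\bar ww\end{pmatrix}.$$

The action is then a polynomial. It contains the diffuson term, the mixing $-\sigma\,{\rm tr}(\phi_{+-}\bar w+\phi_{-+}w)$, and two vertices:

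$$S_3=\sigma\,{\rm tr}(\phi_{++}w\bar w-\phi_{--}\bar ww),\qquad S_4=\sigma\,{\rm tr}(\nabla w\,\bar w\nabla w\,\bar w+\phi_{-+}w\bar ww).$$

We remove the mixing by writing $w=u+\delta w$ with $u=D\phi_{+-}$, and likewise for $\bar w$.

## IV. FEYNMAN RULES

**Propagators.** The $\delta w$ propagator is $D/\sigma$ and the $\phi$ propagator is $-2\pi TV_A/\sigma$, where

$$D=\frac1{p^2+h^2+\omega},\qquad E_A=\frac1{p^2+h^2+\lambda_A\omega},\qquad V_A=\frac{\gamma_AE_A}{D}=\frac{\gamma_A}{1+\gamma_A\Pi},\qquad\Pi=\omega D .$$

The Zeeman field adds $iq$ to $h^2$ on a line with flavors $a,b$, where $q=B_a-B_b$ and $B=\lambda H$. A closed index loop that is touched by no $\phi$ vanishes in the replica limit.

Two-loop diagrams have lines 1, 2 and 3, with $p_3=p_1+p_2$ and $\omega_3=\omega_1+\omega_2$. The sign $\int$ covers both momenta and $\omega_{1,2}>0$. We abbreviate

$$D_+=D_1+D_2,\qquad m=\min(\omega_1,\omega_2),\qquad\theta=\theta(\omega_2-\omega_1),\qquad\mathcal X_{ij}=\bar V_i\bar V_j-MV_iV_j .$$

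For a unit vector $\hat k$ we put $\ell_i=2\hat k\cdot p_i$ and $j_i=\ell_iD_i$. The sign $\cong$ means equality under the integral.

**Poles.** We write each line as a Laplace transform in $p_i^2+h^2$, with parameter $t_i$. Using $V=\gamma(1-\gamma\omega E)$ where needed, only these transforms occur:

$$1\to\delta(t),\qquad D^n\to\frac{t^{n-1}e^{-\omega t}}{(n-1)!},\qquad E^kD^n\to t^{k+n-1}\int_0^1\!dv\,\frac{v^{k-1}(1-v)^{n-1}}{(k-1)!\,(n-1)!}e^{-(1+\gamma v)\omega t},$$

together with $E^n$, which is $D^n$ at frequency $\lambda\omega$.

Let $s_i=t_i+t_3$ and $U=t_1t_2+t_2t_3+t_3t_1$. The momentum integrals give $(4\pi)^{-d}U^{\epsilon-1}$, with the moments

$$\langle\ell_1^2\rangle=2s_2/U,\qquad\langle\ell_2^2\rangle=2s_1/U,\qquad\langle\ell_1\ell_2\rangle=-2t_3/U .$$

The frequency integrals of $e^{-\mu_1\omega_1-\mu_2\omega_2}$ with weights $1,\theta,m$ are

$$\frac1{\mu_1\mu_2},\qquad\frac1{\mu_2(\mu_1+\mu_2)},\qquad\frac1{\mu_1\mu_2(\mu_1+\mu_2)} .$$

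Every integrand $\mathcal K$ below thus becomes $(4\pi)^{-d}\int d^3t\,U^\epsilon\rho(t)\,e^{-h^2\sum t_i}$, where $\rho$ has degree $-3$ and is independent of $d$. On the simplex $\sum t_i=1$, the integral of $\rho$ can diverge only at the corners, where $U\to0$. Define the numbers $a[\mathcal K]$ and $b[\mathcal K]$ by

$$\int_{U>\eta}\rho=\frac{\rm const}\eta+2a[\mathcal K]\ln\frac1\eta+2b[\mathcal K]+o(1),\qquad\eta\to0.\tag2$$

The integral over the overall scale gives $\Gamma(2\epsilon)h^{-4\epsilon}$. Since $\Gamma(2\epsilon)/\Gamma(\epsilon)^2=\epsilon/2+O(\epsilon^3)$,

$$\int\mathcal K=\big(a[\mathcal K]+\epsilon\,b[\mathcal K]+O(\epsilon^2)\big)I^2,\qquad I=\int_p\frac1{p^2+h^2}=\frac{\Gamma(\epsilon)h^{-2\epsilon}}{(4\pi)^{d/2}}.\tag3$$

## V. RENORMALIZATION OF THE σ-MODEL

For $O=\sigma,z,\chi$ we write

$$O'/O=1+\alpha_OI/\sigma+(a_O+\epsilon b_O)I^2/\sigma^2.$$

The regulator is renormalized by $\sigma'h'^2\Lambda=\sigma h^2\langle Q\rangle$ [5], so that $h'^2=h^2(1+\alpha_hI/\sigma)$.

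At one loop $\mathcal F_1=\int_{\omega,p}\sum_\mu\ln(1+\gamma_\mu\Pi)$ and $\langle Q\rangle=\Lambda(1+2\bar LI/\sigma)$. The stiffness, defined below, changes by $2\int_{\omega,p}\bar VDj^2$. This gives the known values

$$\alpha_\sigma=-4\bar f,\qquad\alpha_z=2\bar\gamma,\qquad\alpha_\chi=2N\gamma,\qquad\alpha_h=2\bar L+4\bar f.\tag4$$

**The thermodynamic potential.** The two-loop term $\langle S_4\rangle-\frac12\langle S_3^2\rangle$ has four parts. We need the flavor factors

$$\mathsf p=\tfrac12{\rm tr}(T_1T_1^\dagger T_2T_2^\dagger+T_1^\dagger T_1T_2^\dagger T_2),\qquad\mathsf x={\rm Re\,tr}(T_1^\dagger T_2^\dagger T_1T_2),\qquad\mathsf f=\big|{\rm tr}[T_1,T_2]T_3^\dagger\big|^2 .$$

(a) In $S_4$, a $\delta w$ contraction closes a free index loop, so each $w$ becomes $u$. The gradient term then vanishes by isotropy. The other term has frequency range $m$ and gives $m\,\mathsf p\,V_1V_2D_1D_2D_+$.

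(b) One $\delta w$ line joins the source $J=\phi_{++}u-u\phi_{--}$ to its conjugate. In $J_{ij}$, the product $\phi_{ik}\phi_{kj}$ has amplitude $D_{kj}$ if $\Omega_k>0$, and $-D_{ik}$ otherwise. Suppose both fields carry positive frequency. Integrating the product of amplitudes over $\Omega_i$ gives $\Pi_1D_1+\Pi_2D_2$ for the planar pairing, and $mD_+^2-\Pi_1D_1-\Pi_2D_2$ for the crossed one. For frequencies $\omega_3$ and $-\omega_2$, the source is $[T_2^\dagger,T_3]D_3$ over a range $\omega_1$.

(c) Two cubic $\phi$ vertices, each equal to $(\Pi_2-\Pi_1)D_3\,{\rm tr}[T_1,T_2]T_3^\dagger$, are joined by three $\phi$ lines.

(d) A static $\phi$ line gives a Hartree diagram and a reducible diagram.

Their sum is

$$\sigma\mathcal F_2=\int(\mathcal K_m+\mathcal K_f)-\int_\omega\omega\sum_{ab}\Big(\gamma\delta_{ab}+\frac{\gamma_s-\gamma}N\Big)\Big(\int_pD_{ab}\Big)^2+\frac\gamma2\sum_a\Big(\frac{\partial\mathcal F_1}{\partial iB_a}\Big)^2,\tag5$$

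$$\mathcal K_m=m\sum_{12}V_1V_2D_+(\mathsf p\,D_1D_2-\mathsf x\,D_3D_+),$$

$$\mathcal K_f=\tfrac12\sum_{123}\mathsf f\,\big[V_1V_2V_3D_3^2(\Pi_1-\Pi_2)^2-V_1V_2D_3(\Pi_1D_1+\Pi_2D_2)-V_3D_3^2(V_2\Pi_1+V_1\Pi_2)\big].$$

The sums run over the generators on each line. Since $1/V=1/\gamma+\Pi$, the last expression reduces to

$$\mathcal K_f\cong-\gamma^2\sum\mathsf f\,G,\qquad G=\omega_1E_1D_3(D_1+E_3)-\omega_2(D_1-E_1)E_2D_3 .$$

At $B=0$ we have $\sum\mathsf f=2NM$ and $\mathcal K_m=NmF$, with

$$F=\bar V_1\bar V_2D_+D_1D_2-\mathcal X_{12}D_3D_+^2 .$$

**Renormalization of $z$.** At $T>0$ the frequency integrals in (5) become trapezoid sums, whose end points come from the static modes. By the Euler-Maclaurin formula, the $T^2$ term is $-(2\pi T)^2/12$ times the sum of the slopes at the edges and the jumps of slope inside. The factor $m$ has such a jump at $\omega_1=\omega_2$. Hence

$$\tfrac12(a_z+\epsilon b_z)I^2=-\gamma_sI^2+\int_{\omega,p_1,p_2}\Big\{2F(\omega,0)-F(\omega,\omega)-2M\gamma^2\big[\partial_{\omega_1}G(0,\omega)+\partial_{\omega_2}G(\omega,0)\big]\Big\}.\tag6$$

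The integrals are listed in appendix B.

**Renormalization of $\chi$.** The Zeeman field multiplies $\rho$ by $e^{-iq_1s_1-iq_2s_2}$, which we expand to second order. The flavor sums are

$$\sum_1q_1^2=2N\,{\rm tr}B^2,\qquad\sum_1q_1T_1T_1^\dagger=-\sum_1q_1T_1^\dagger T_1=NB,\qquad\sum q_1q_2\mathsf x=0,$$

$$\sum\mathsf f\,q_1^2=-2\sum\mathsf f\,q_1q_2=4N^2\,{\rm tr}B^2 .$$

For traceless $T_1$, the sum $\sum_2\mathsf x$ is $1/N$ over the singlet and $-1/N$ over the triplet. Define

$$\mathcal Q=s_1^2+s_2^2-s_1s_2,\qquad\mathcal Y_A=m\,s_1^2\,V_1V_{A,2}D_+(D_1D_2-D_3D_+),$$

where factors of $s_i$ and $t_i$ are to be inserted in $\rho$. Then

$$\frac{\sigma\mathcal F_2}{{\rm tr}B^2}=\Big(\gamma_s-\gamma-\frac{2N^2\gamma^3}{\lambda^2}\Big)I^2+\int\Big\{2\mathcal Y_t-2\mathcal Y_s+N^2\gamma^2\big[2\mathcal QG-m(2t_1^2+t_1t_2)E_1E_2D_+\big]\Big\}.\tag7$$

Multiplying by $-2\lambda$ gives $(a_\chi+\epsilon b_\chi)I^2$. With the table in appendix B,

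$$b_\chi=4\lambda\,b[\mathcal Y_s-\mathcal Y_t]+4N^2\Big(\frac{\gamma^3}\lambda-\lambda\Phi\Big),\qquad\Phi=-\gamma^2\,b\big[\mathcal Q\,\omega_2(D_1-E_1)E_2D_3\big].\tag8$$

**Renormalization of $\sigma$.** Let $|+\rangle$ be an index with the lowest positive frequency in one replica, and $|-\rangle$ an index with the highest negative frequency in another. We call these two indices slow, and let $\Xi$ exchange them. We substitute $Q\to e^{ik\cdot x\,\Xi}Qe^{-ik\cdot x\,\Xi}$, with the regulator acting on the new $Q$. As $T\to0$, the effective action density changes by $\sigma'k^2$.

A vacuum diagram is of order $1/T$. Pinning one frequency to a slow index leaves a finite term, and a second independent pinning costs a factor $T$. So it suffices to pin each index segment in turn. Appendix A does this and finds

$$(a_\sigma+\epsilon b_\sigma)I^2=\Big(2-\frac4d-2\gamma_s\Big)I^2+\int\mathcal K_\sigma,$$

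$$\begin{aligned}\mathcal K_\sigma={}&\bar V_1\bar V_2\,\mathcal P-2\bar V_2\bar V_3D_1(D_2^2+D_3^2)j_3^2+4\mathcal X_{23}D_1D_2D_3j_3^2\\&+2\mathcal X_{12}D_2D_3\Big(2\theta\,e-D_1\sum_{i\le k}j_ij_k\Big)+4M\mathcal M\\&+4m\,j_1^2D_1D_+\sum_{AA'}V_{A,1}^2V_{A',2}\big(x_{AA'}D_3D_+-n_An_{A'}D_1D_2\big).\end{aligned}\tag9$$

The indices $i,k$ run over the three lines, and

$$\begin{aligned}e={}&D_+(j_2^2-j_1^2)+(D_2-D_1)j_1j_2,\\\mathcal P={}&2(1+\theta)j_1^2D_1D_2(3D_1+D_2)+2D_1^2D_2^2\\&-D_3\big[(12D_1^2-2D_2^2)j_1^2+(8D_1^2-4D_2^2)j_1j_3+2D_1^2j_3^2+2D_+^2(j_3^2-D_3)+8D_1^2D_2\big],\\\mathcal M={}&V_1V_3D_3^2j_3^2(V_3D_3\Pi_1-D_1)+V_1^2D_1D_3j_1^2\big[V_2(\Pi_1D_1+\Pi_2D_2)-V_3D_3/\gamma\big].\end{aligned}$$

## VI. RENORMALIZATION GROUP EQUATIONS

Set $l=-\ln h'$ and $g=2\epsilon I(h')/\sigma'$, so that $g=1/2\pi\sigma'$ in two dimensions. We use $I(h)=I(h')(1+\epsilon\alpha_hI/\sigma)$ and $dI(h')/dl=2\epsilon I(h')$. We differentiate $\ln O'$ at fixed bare couplings and express the result through the primed ones. It is finite as $\epsilon\to0$ if

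$$2a_O=\alpha_O^2+\sigma\,\mathcal D(\alpha_O/\sigma),\tag{10}$$

where $\mathcal D$ is the one-loop variation of the couplings given by (4). Appendix C verifies (10). What remains is

$$\frac{d\ln O'}{dl}=\alpha_Og+\beta_Og^2,\qquad\beta_O=b_O+\alpha_O\alpha_h .$$

The product $z\lambda_s$ is not renormalized. Dropping the primes, we arrive at our main result:

$$\boxed{\begin{aligned}\frac{dg}{dl}&=(2-d)g+4\bar f\,g^2-\beta_\sigma g^3,\\\frac{d\ln z}{dl}&=-\frac1{\lambda_s}\frac{d\gamma_s}{dl}=2\bar\gamma\,g+\beta_zg^2,\\\frac{d\gamma_t}{dl}&=\lambda_t\Big[\frac2N(\gamma_t-\gamma_s)\,g+(\beta_\chi-\beta_z)g^2\Big].\end{aligned}}\tag{11}$$

The two-loop coefficients, in minimal subtraction, are

$$\beta_\sigma=-2+b[\mathcal K_\sigma]-4\bar f\alpha_h,\qquad\beta_\chi=b_\chi+2N\gamma\alpha_h,\tag{12}$$

$$\beta_z=4\bar\gamma\;\overline{c(\gamma)+2{\rm Li}_2(-\gamma)}+4M\gamma\big[\gamma-{\rm Li}_2(-\gamma)\big]+2\sum_{AA'}x_{AA'}\Delta_{AA'}.\tag{13}$$

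Here

$$c(\gamma)=2+\Big(1+\frac2\gamma\Big){\rm Li}_2(-\gamma)+\frac{\lambda L^2}{2\gamma},$$

$$\Delta_{AA'}=\gamma_{A'}\big[L_A(L_{A'}-\ln2)+(\gamma_A+\gamma_{A'})\mathcal S(\lambda_A,\lambda_{A'})-\gamma_{A'}\mathcal S(1,\lambda_{A'})\big],$$

$$\mathcal S(\lambda,\lambda')=\int_0^\infty\!\!\int_0^\infty\frac{dt_1dt_2}{(t_1t_2+t_1+t_2)(\lambda t_1+\lambda't_2+2)} .$$

The one-loop terms of (11) at $N=2$ are Finkelstein's equations. Without interaction, $\beta_\sigma=-2$ is the known unitary value.

**Spinless electrons with Coulomb interaction.** For $N=1$ and $\gamma_s\to-1$, all logarithms of $\lambda_s$ cancel (appendix B). In $d=2$,

$$\frac{d\sigma}{dl}=-\frac2\pi-\frac{4A_C}{\pi^2\sigma},\qquad A_C=1-\frac{5\pi^2}{48}+\mathcal G-\frac32\ln2+\frac{\ln^22}4+\frac{\zeta(3)}8\approx0.119,\tag{14}$$

$$\frac{d\ln z}{dl}=-\frac1{\pi\sigma}-\frac{2+\pi^2/12-\frac12\ln^22}{\pi^2\sigma^2},\tag{15}$$

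where $\mathcal G$ is Catalan's constant. Only one coupling flows here, so $A_C$ is scheme independent. It fixes the correlation length exponent, $\nu=(d-2)^{-1}-A_C+O(d-2)$.

**Many flavors.** For $N\to\infty$ at fixed $\Theta=N\gamma_t$, with Coulomb interaction and $d=2$,

$$\frac{dg}{dl}=-2\Theta g^2+\Big[2+\Big(4-\frac{\pi^2}3\Big)\Theta^2\Big]g^3,\qquad\frac{d\Theta}{dl}=2g-\Big[8\Theta+\Big(4-\frac{\pi^2}3\Big)\Theta^3\Big]g^2.\tag{16}$$

## VII. DISCUSSION

Equations (11) close the two-loop flow for every $N$ and all $\gamma_{s,t}>-1$. We have not reduced $\beta_\sigma$ and $\beta_\chi$ to polylogarithms at general coupling. The equations are perturbative in $g$ and do not settle the fate of the runaway flow. They differ from earlier work at three points.

*Specific heat.* At $N=2$, the first two terms of (13) are exactly Eq. (33) of Ref. [8]. The $\Delta$ term is new and comes from $F(\omega,\omega)$ in (6). Reference [8] writes the double sum as $\sum\omega Y(\omega)$ and keeps $Y(0)$, which omits this contribution. An exact example shows that it is needed:

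$$\sum_{i,k\ge1}\min(i,k)\,e^{-x(i+k)}=\frac1{8\sinh^2(x/2)\sinh x}=\frac1{2x^3}-\frac1{8x}+\dots$$

The edges alone would give $-1/6x$. Without $\Delta$, the numerator in (15) would be the $2+\pi^2/6$ of Ref. [8].

*Spinless conductance.* Reference [6] reports $A_C\approx1.64$. We reproduce its coefficient of $\mathcal G$ and its regulator term, but not the rest. We have not traced the difference to a particular step of that calculation. Its result contains $\pi^4$ and ${\rm Li}_4(\frac12)$. Such weight-four constants would be surprising, since partial fractions turn the simple pole into a threefold integral of a rational function.

*Many flavors.* Equation (16) is the unitary case of the limit studied in Ref. [7], whose constants we quote from memory. Its equation for $\Theta$ agrees with ours, while its coefficient of $\Theta^2$ has $5$ in place of $4$. The two occurrences of $4-\pi^2/3$ in (16) come from independent calculations, one from (9) and the other from (6) and (7). Their equality makes $z\gamma_t/\sigma$ invariant for $\Theta\gg1$. This is expected on heuristic grounds: in planar diagrams $\phi$ acts as a random field, whose variance renormalizes like the stiffness [10].

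## APPENDIX A: ELABORATION OF THE CONDUCTANCE DIAGRAMS

With $K=ik|+\rangle\langle-|$ and $\bar K=ik|-\rangle\langle+|$, the gradient term becomes

$$\sigma\,{\rm tr}\,(\nabla w-K+w\bar Kw)\big[\nabla\bar w+\bar K-\bar Kw\bar w-\bar ww\bar K+\bar w(\nabla w-K+w\bar Kw)\bar w\big].$$

This shifts $h^2$ by $-k^2$ on a diffuson with a slow index. It also adds the vertices

$$2i\sigma k\cdot\big[(w\nabla\bar w\,w)_{+-}-(\bar w\nabla w\,\bar w)_{-+}\big]+2\sigma k^2(\bar ww)_{--}(w\bar w)_{++}.\tag{A1}$$

The remaining vertices contain $KK$, $\bar K\bar K$, or at least five fields, and do not contribute.

The rotation of $\phi$ shifts the momentum along a slow segment by $\kappa=\pm k$. A diffuson on that segment therefore becomes

$$D^\kappa=(D^{-1}+2\kappa\cdot p)^{-1}=D(1\mp|k|j+k^2j^2+\dots).$$

Let $\delta$ denote the coefficient of $k^2$, averaged over the sign of $\kappa$. Fixing the slow flavor divides each flavor sum by $N$. A planar pairing then carries $\bar V\bar V$, and a crossed pairing carries $\mathcal X$.

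**No dynamic $\phi$ line.** The quartic vertex in (A1) gives $2I^2$, and two cubic vertices give $-4I^2/d$. The Hartree diagram gives $-4\gamma_s\int_\omega(\int_pD)(\int_pD^2)=-2\gamma_sI^2$.

**(a) Quartic vertices.** In $S_4$, the index shared by the two contractions may be slow, with weight $1$, or an unshared one, with weight $\theta$. Including (A1), we get

$$\bar V_1\bar V_2\Big\{2(1+\theta)\,\delta\big[D_1^\kappa D_2(D_1^\kappa+D_2)\big]+2D_1^2D_2^2\Big\}.$$

**(b) One $\delta w$ line.** First let an outer index of $J_{ij}$ be slow. For two positive frequencies the result is

$$-2\bar V_1\bar V_2\,\delta\big[(D_1^\kappa)^2D_3^\kappa\big]-2\mathcal X_{12}\,\delta\big[D_1^\kappa D_2^\kappa D_3^\kappa\big].$$

For opposite frequencies, (A1) adds $-2ik\cdot(\bar u\nabla u)_{-j}$ to $J_{+j}$. The two orderings then have amplitudes $-D_3^\kappa$ and $Z=D_3(1-2\kappa\cdot p_3D_2^{-\kappa})$, and give

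$$-2\bar V_2\bar V_3\,\delta\big[D_1^\kappa\big((D_3^\kappa)^2+Z^2\big)\big]+4\mathcal X_{23}\,\delta\big[D_1^\kappa D_3^\kappa Z\big].\tag{A2}$$

Next let the middle index be slow. Now (A1) adds $-2ik\cdot\nabla(u_{i-}u_{+j})$ to $J_{ij}$. Between eigenvectors of $\Xi$ with eigenvalues $\xi_1,\xi_2=\pm1$, the amplitude is

$$J_{\xi_1\xi_2}=\tfrac12\big[D_2^{-\xi_2k}-\xi_1\xi_2D_1^{\xi_1k}+2\xi_1k\cdot P\,D_1^{\xi_1k}D_2^{-\xi_2k}\big],\qquad P=p_3+(\xi_1-\xi_2)k .$$

In the planar pairing both middle indices are slow. It contributes $-\bar V_1\bar V_2$ times

$$\delta\sum_{\xi_1\xi_2}J_{\xi_1\xi_2}^2D_3(P)\cong D_3\big[(6D_1^2-2D_2^2)j_1^2+4(D_1^2-D_2^2)j_1j_3+2D_+^2(j_3^2-D_3)+8D_1^2D_2\big].$$

In the crossed pairing only one is slow, and the other amplitude is $D_1$ or $-D_2$ according as $\omega_1\gtrless\omega_2$. Since $\delta\sum_\xi J_{\xi\xi}=e$, this gives $4\theta\mathcal X_{12}D_2D_3e$.

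**(c) Cubic $\phi$ vertices.** Pinning each of the three indices of one vertex gives

$$2MV_1V_2V_3(\Pi_2-\Pi_1)D_3\Big\{\delta\big[(D_2^\kappa-D_1^\kappa)D_3^\kappa\big]+D_3e\Big\}.$$

We use $V_1V_2(\Pi_2-\Pi_1)=V_1-V_2$ and add (A2). The sum is

$$\cong-2\bar V_2\bar V_3D_1j_3^2(D_3-D_2)^2-4MV_2V_3D_3^2\big[\ell_3j_3D_1D_2+D_2(2j_2^2+j_3^2)-D_1j_1^2\big].$$

**(d) Screening.** A slow index inside a $\phi$ propagator changes $V_A$ by $-(2/N)V_A^2Dj^2$. In $\mathcal K_m$ this produces the last line of (9). In the unreduced $\mathcal K_f$ it produces

$$4M\big[V_1\Pi_1V_3^2D_3^3j_3^2+V_1^2V_2D_1D_3j_1^2(\Pi_1D_1+\Pi_2D_2)-V_3D_3^2D_1j_1^2(V_2-2V_1+V_1^2/\gamma)\big].$$

The sum of (a)–(d) is (9).

## APPENDIX B: INTEGRALS

Entries are the pairs $(a,b)$ of Eq. (3). If one line is absent, the simplex integral is one-dimensional. Otherwise we put $t_1=\tau v$, $t_3=\tau(1-v)$ and $\varrho=v(1-v)$, and use

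$$\int_0^1\!d\tau\,\tau^{\epsilon-1}(1-\tau+\tau\varrho)^{\epsilon-1}\Big\{1,\ \frac{1-\tau}\tau\Big\}=\Big\{\frac1\epsilon-\ln\varrho,\ \ -\frac\varrho\epsilon-2+\varrho+\varrho\ln\varrho\Big\}+O(\epsilon).$$

The $v$ integrals produce

$$\mathcal A=\int_0^1\frac{\gamma\ln\varrho\,dv}{1+\gamma v}=2{\rm Li}_2(-\gamma)+\frac{L^2}2,\qquad\mathcal B=\int_0^1\frac{\gamma^2\varrho(1+\ln\varrho)\,dv}{(1+\gamma v)^2}=\Big(1+\frac2\gamma\Big)(2L+\mathcal A).$$

**Equation (6).** We have $F(\omega,0)=\sum\gamma_{A'}(n_An_{A'}F^p_A-x_{AA'}F^x_A)$. In the first two rows line 2 is static.

| Term | $a$ | $b$ |
|---|---|---|
| $F^p=\gamma E_1D_2D_+$ | $L$ | $-\gamma/\lambda$ |
| $F^x=\gamma D_3[E_1(2D_2+D_1)+D_2^2(1-\gamma\omega E_1)]$ | $L-f$ | $L^2/4-\mathcal A-\mathcal B/2-\gamma/\lambda$ |
| $F(\omega,\omega)$ | $M\gamma L$ | $-\sum x_{AA'}\Delta_{AA'}-M\gamma L^2/2$ |
| $\gamma\,\partial_{\omega_1}G(0,\omega)$ | $L/2-f$ | $-\gamma/\lambda-\mathcal B/2$ |
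| $\gamma\,\partial_{\omega_2}G(\omega,0)$ | $-\gamma/2$ | $L^2/4-\gamma-\mathcal A/2$ |

Adding $2\bar\gamma\alpha_h$ to $b_z$ gives (13).

**Equation (7).** Here $n=1-\lambda^{-2}$.

| Term | $a$ | $b$ |
|---|---|---|
| $\gamma m\,t_1^2E_1E_2D_+$ | $L/2\lambda^2-n/4$ | $L^2/4\lambda^2-\gamma/\lambda^2+L/4-n/8$ |
| $\gamma m\,t_1t_2E_1E_2D_+$ | $\gamma/\lambda^2$ | $\gamma/\lambda^2-L/\lambda$ |
| $\gamma\mathcal Q\,\omega_1E_1D_1D_3$ | $-\gamma/2\lambda^2$ | $L/2-\gamma/\lambda-\gamma L/2\lambda^2$ |
| $\gamma\mathcal Q\,\omega_1E_1D_3E_3$ | $L/2\lambda^2+n/4$ | $(L^2/2-L+\gamma)/2\lambda^2-L/4-n/8$ |
| $-\gamma\mathcal Q\,\omega_2(D_1-E_1)E_2D_3$ | $-\gamma/2\lambda^2-f/\lambda$ | $\Phi/\gamma$ |
| $\mathcal Y_A$ | $\gamma f_A/\lambda$ | $b[\mathcal Y_A]$ |

**Spinless Coulomb limit.** Here all channel symbols refer to the singlet, and $\lambda\to0$. Equation (15) follows from

$$\mathcal S(\lambda,\lambda)\to\tfrac12(L-\ln2)^2+\pi^2/6,\qquad\mathcal S(1,\lambda)\to\pi^2/6-L\ln2 .$$

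For the conductance, put $y=D_1^{-1}+D_2^{-1}-D_3^{-1}=h^2-2p_1\cdot p_2$ and $R=yD_3$. Then

$$\mathcal K_\sigma\cong E_1E_2\mathcal N-2E_2E_3j_3^2(D_2-D_3)(1-yD_1)-4mE_1^2E_2j_1^2RD_+,$$

$$\begin{aligned}\mathcal N={}&2D_1D_2R^2-(1+R)\big[3D_+j_3^2+4(2D_1-D_2)j_1j_3\big]-2D_3j_1j_2\\&+j_1^2\big[4D_2-6D_1+6D_3+R(2D_2-12D_1)\big]\\&+\theta\big[2j_1^2(3D_1+D_2)+4D_2(1+R)(j_2^2-j_1^2+j_1j_2)-8D_3j_1j_2\big].\end{aligned}$$

Averaging over $\hat k$ replaces $\ell_i^2$ by $(4/d)(E_i^{-1}-h^2)$ and $\ell_1\ell_2$ by $(2/d)(h^2-y)$. The terms $\lambda\omega$ vanish in the limit.

Each explicit $h^2$ term is a one-loop pole times a finite integral. The five such terms come from $\ell_1^2$, $\ell_2^2$, $\ell_3^2$, the $m$ term and $\ell_1\ell_2$. They add to $b$ the amount

$$(18-6L)-4+2+(4-2L)+8L=20 .$$

The rest, with $2/d$ set to one, is listed below.

| Weight | Term | $a$ | $b$ |
|---|---|---|---|
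| −16 | $E_2D_2D_3^2$ | $-L/2$ | $-L^2/4$ |
| 4 | $E_2D_3^3$ | $1/4$ | $-L/4$ |
| −4 | $(1-\theta)E_2D_1^3$ | $1/4$ | $-L/4$ |
| 8 | $E_2D_2D_1^2$ | $-L$ | $0$ |
| −4 | $\theta E_2D_2D_1^2$ | $-L/2$ | $L^2/4$ |
| −12 | $RE_2D_2D_3^2$ | $1/2$ | $0$ |
| −12 | $E_2D_1D_3^2$ | $0$ | $(1-L)/2$ |
| −4 | $E_2D_1^2D_3$ | $-L/2$ | $L^2/4+L/2-1/2+\pi^2/6$ |
| 8 | $E_2D_1D_2D_3$ | $-L/2$ | $-L^2/4-L/2-1/2$ |
| −16 | $RE_2D_1D_3^2$ | $1/2$ | $-1/2$ |
| −16 | $RE_2D_1^2D_3$ | $0$ | $1$ |
| 12 | $RE_2D_1D_2D_3$ | $0$ | $1$ |
| 4 | $RE_2D_1^2D_2$ | $0$ | $\pi^2/6-1$ |
| −24 | $RE_2D_1^3$ | $1/2$ | $-(1+L)/2$ |
| −8 | $\theta RE_2D_1^2D_2$ | $0$ | $\pi^2/12-2\mathcal G+2\ln2$ |
| 8 | $\theta RE_1D_2^3$ | $0$ | $\ln2-1/2$ |
| 12 | $R(1+R)E_1E_2D_1D_3$ | $1$ | $\pi^2/12$ |
| 8 | $R(1+R)E_1E_2D_1^2$ | $2$ | $-2-L$ |
| −2 | $R(1+R)E_1E_2D_1D_2$ | $0$ | $\pi^2/3$ |
| −4 | $\theta R(yD_2-2)E_1E_2D_1D_2$ | $0$ | $\ln^22-\zeta(3)/2$ |
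| −8 | $mRE_1E_2D_1^3$ | $1/2$ | $-\pi^2/12-\ln^22-L/2$ |
| −8 | $mRE_1E_2D_1^2D_2$ | $0$ | $\zeta(3)/2-\pi^2/6+\ln^22+4\mathcal G-4\ln2$ |

To obtain these entries, set $t_3=1$ and use the Gaussian moments

$$y\to h^2+d/U,\qquad y^2\to d(d+2)/U^2+d/U .$$

The $h^2$ terms of $y^2$ have no pole. The non-elementary constants are integrals over $X,Y>1$. With $W=-\ln(1-1/XY)$,

$$\iint\frac1{(XY-1)(X+Y)}=2\mathcal G,\qquad\iint\frac W{XY}=\zeta(3),$$

$$\iint\frac W{X+Y}=4\mathcal G-\frac{\pi^2}6-\ln^22,\qquad\iint\frac W{XY(X+Y)}=\frac{\pi^2}6-\ln^22-4\mathcal G+4\ln2 .$$

The table sums to $a=-2$ and $b=8L-16A_C$. Restoring $2/d=1+\epsilon+\dots$ adds $-2$ to $b$, and $-4f\alpha_h=-8L-16$. Equation (12) therefore gives

$$\beta_\sigma=-2+20+(8L-16A_C)-2-8L-16=-16A_C,$$

which is (14).

**Many flavors.** Here $\bar V\to\Theta$, $MV_iV_j\to\Theta^2$ and $\mathcal X\to0$. In units of $\Theta^2$, the two-line terms of (9) sum to $(2,0)$. The three-line terms collapse to $-4D_1^2D_2D_3$, which has the value $(-2,\ \pi^2/3-4)$.

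In (8), $\Phi\to(14/9-\pi^2/12)\gamma^3$. In $\mathcal Y_s$, the factor $s_1^2$ becomes $\partial_{\omega_1}^2$, and integration by parts gives $b[\mathcal Y_s]\to\gamma(\pi^2/12-\ln2-L_s)$. To order $1/N$,

$$\beta_\chi=\Big(\frac{\pi^2}3-\frac{26}9\Big)N^2\gamma^3+\Big(8+\frac{\pi^2}3-4\ln2\Big)\gamma,\qquad\beta_z=\frac{10}9N^2\gamma^3+\Big(16+\frac{\pi^2}3-4\ln2\Big)\gamma .$$

This gives (16). The $\ln2$ terms cancel in the difference only because $\Delta$ is included.

## APPENDIX C: WARD IDENTITIES AND DOUBLE POLES

A static uniform singlet field drops out of every diffuson, so $z\lambda_s$ has no loop corrections.

For $N=1$ and $h=0$, a $\phi$ line of zero momentum and frequency $\omega$ is pure gauge. Its coefficient in (9) must therefore vanish. Let $D$ and $j$ belong to the other $\phi$ line. The $\theta$ terms and the $V_2V_3$ terms give $2j^2D(3D-1/\omega)/\omega$, for either ordering of the frequencies. The remaining terms give the opposite.

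With $\psi_A=\frac12+f_A/\gamma_A$, condition (10) reads

$$a_z=4\bar\gamma\bar f-2\gamma_s+2M\gamma^2,\qquad a_\chi=2N^2\gamma^2+4N\gamma\bar f+2\lambda(\gamma-\gamma_s),$$

$$a_\sigma=-2\gamma_s-4\bar\gamma\bar\psi+4M\gamma\psi .$$

The first two relations follow by summing the $a$ columns of the first two tables.

For the third, each corner of the simplex contributes a product of one-loop logarithms to $2a$. Let $\langle\cdot\rangle$ be the integral over $0<\Pi<1$, and let $v=1-\Pi$. Then $\langle V\rangle=L$, $\langle Vv\rangle=-f$ and $\langle V\Pi v\rangle=\psi$.

Consider first the part of (9) with weights $n_An_{A'}$. Its terms proportional to $\bar L$ cancel. Those proportional to $\bar f$ sum to

$$16\bar f\,\big\langle\bar V(3v^2-2v)-\overline{V^2}\,\Pi v^2\big\rangle=0,$$

because $\partial_\Pi V=-V^2$. The three subdiagrams that diverge at fixed frequency give $(-12+8-4)\bar\gamma\bar\psi$.

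The remaining part of (9) gives $M$ times

$$-16Lf-16L\langle V^2\Pi v\rangle+8\langle V^2v\rangle(1-2L/\gamma)+8\gamma\langle V^2\Pi^2v\rangle-16\gamma\psi=8\gamma\psi .$$

Hence $a[\mathcal K_\sigma]=-4\bar\gamma\bar\psi+4M\gamma\psi$, as required.
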